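\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\begin{document}
\title{Maximum-Likelihood Overhead and Finite-Length Scaling of Product Codes with MDS Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximum-likelihood (ML) erasure decoding of the product of two arbitrary MDS codes. The overhead of a code is the expected number of symbols, beyond its dimension, that must be received in random order before the codeword is determined. For an $n\times n$ product of MDS codes of minimum distance $d$, we prove that the overhead is $O(d+ne^{-cd})$, with absolute constants. The components need not be generic or symmetric, and the field is arbitrary. At fixed rates, a product code of length $N$ therefore operates within $O(N^{-1/2})$ of capacity. This is the best order possible for any code, whereas earlier arguments do not go below $N^{-1/4}$. For oblong arrays at fixed rates, and for square arrays with $\log n\ll d\ll n$, the word error probability is within $o(1)$ of that of an MDS code of length $N$, uniformly in the erasure probability. These product codes attain the normal approximation of Polyanskiy, Poor and Verd\'u. For fixed $d$ we determine the exact ML threshold, which is the same for all MDS components. The proofs rest on one inequality for the stopping set formed by the symbols that the ML decoder cannot recover.
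\end{abstract}

\section{Introduction}
A storage system or a link that suffers many erasures would ideally use one long MDS code. Such a code needs an alphabet about as large as its length, and it reads $K$ symbols to repair one, where $K$ is its dimension. The product codes of Elias~\cite{Elias} avoid both costs. Two Reed--Solomon codes of length $n$ give a code of length $N=n^2$ over an alphabet of size about $\sqrt N$, in which a lost symbol is rebuilt from its row or its column. In the worst case the price is high: with components of distance $d\ll n$, the product spends about $2n(d-1)$ parity symbols on a minimum distance of $d^2$. We ask how much of this price remains when the erasures are random.

For iterative row-column decoding the answer is known. Schwartz, Siegel and Vardy~\cite{SSV} found the asymptotic failure probability for a given number of rounds. Justesen and H{\o}holdt~\cite{JH} related the threshold to the core of a random graph~\cite{PSW}. Jardel and Boutros~\cite{JB} enumerated the small stopping sets and showed that, for a fixed code, iterative and ML decoding become equivalent as the erasure probability tends to zero. They also compared a product code numerically with the finite-length limit of Polyanskiy, Poor and Verd\'u~\cite{PPV}. They left open the relation between codewords and stopping sets that are not full rectangles. Such stopping sets, of very large size, govern the ML decoder near its threshold.

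For an individual erasure pattern this relation is difficult. Gopalan et al.~\cite{GHK} conjectured a counting criterion for correctability with generic components, and Holzbaur et al.~\cite{HPYW} disproved it. Brakensiek et al.~\cite{BDGGL} showed that the question is equivalent to bipartite rigidity and, for equal redundancies, to low-rank matrix completion.

For random patterns there are first-order results. Sufficiently symmetric codes achieve the capacity of the erasure channel~\cite{KKMPSU,KCP}. The work closest to ours is by Pfister, Sprumont and Z\'emor~\cite{PSZ}, who proved under mild assumptions that the product of two capacity-achieving families achieves capacity. Their theorem is not limited to MDS codes, but it starts from reliable decoding of each component. An MDS component of fixed rate is reliable only at a distance of order at least $n^{-1/2}$ from its capacity. Hence the gap obtained in this way is at least of order $N^{-1/4}$. In the related problem of rigidity of random graphs, first-order thresholds for generic frameworks are due to Peled and Peleg~\cite{PP} in growing dimension and to Peled~\cite{Peled} in fixed dimension.

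\subsection{Paper content and structure}
We bound the expected dimension of the space of codewords hidden by a random pattern, by induction on the size of the array. Deleting a row or a column lowers this dimension, and so does deleting one erasure. The MDS property compares the two losses. The comparison is strict unless the ML decoder recovers almost all or almost none of the erasures, and this forces a narrow transition.

Several ingredients are borrowed. The effect of deleting one erasure is the identity behind the area theorem~\cite{MMU}. Comparing a system with a slightly smaller one follows Aizenman, Sims and Starr~\cite{ASS}, and the rank contribution of a random vertex was used in rigidity by Vill\'anyi~\cite{Vil}. Our exponential comparison function was suggested by the analysis of balanced allocations~\cite{PTW}. Passing from a small dimension to dimension zero by means of large supports is a standard step; see~\cite{PSZbit}.

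Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:stop} collects the facts on stopping sets. Section~\ref{sec:overhead} proves the overhead bounds, and Section~\ref{sec:fixed} treats components of fixed distance. Section~\ref{sec:perf} gives the consequences for block erasures and independent erasures.

\subsection{Main results}
The following statements hold for every choice of MDS components of lengths $n_1\le n_2$ and distances $d_1,d_2$.
\begin{itemize}
\item If the components have comparable relative redundancies, the overhead is $O(d_2+n_2e^{-cd_1})$. See Theorem~\ref{th:main}.
\item At fixed rates the overhead is also $O(n_1+(n_2/n_1)\log^2N)$. See Theorem~\ref{th:oblong}.
\item At fixed rates, with $n_2\le n_1^{3-\eta}$ for some fixed $\eta>0$, the gap to capacity is $O(N^{-1/2})$. If moreover $n_2/n_1\to\infty$, the code attains the optimal dispersion. Square arrays attain it at high rate. See Corollary~\ref{cor:scaling}.
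\item For fixed distances, the ML threshold is the point where some sub-array first contains more erasures than parity checks by a linear margin. It is explicit for equal parameters. This is a counterpart of Peled's theorem~\cite{Peled} that needs no genericity. See Theorem~\ref{th:fixed}.
\item Under ML decoding, most edge colorings meet the block-erasure Singleton bound up to a multiple of the overhead, for every diversity order. See Corollary~\ref{cor:block}.
\end{itemize}

\section{Mathematical notation and terminology}\label{sec:notation}
The column code $\cC_1$ is an $[n_1,k_1,d_1]_q$ MDS code and the row code $\cC_2$ is an $[n_2,k_2,d_2]_q$ MDS code, with $n_1\le n_2$. We put
\[
a=n_1-k_1=d_1-1,\qquad b=n_2-k_2=d_2-1,\qquad \gamma=n_2/n_1,
\]
and assume $1\le a<n_1$ and $1\le b<n_2$. The product $\cC_P=\cC_1\otimes\cC_2$ has length $N=n_1n_2$, dimension $K=k_1k_2$, rate $R=K/N$ and redundancy $r=N-K=an_2+bn_1-ab$. We use one property of the components. The words of $\cC_1$ supported on $s$ given positions form an MDS code of dimension $s-a$ if $s>a$, and the zero code otherwise. The same holds for $\cC_2$ with $b$.

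\begin{definition}
For $\Lambda\ge1$, the code is \emph{$\Lambda$-balanced} if $\Lambda^{-1}\le \dfrac{a/n_1}{b/n_2}\le\Lambda$.
\end{definition}
In this case $\min(a,b)\ge a/\Lambda$. The letters $C$ and $c$ denote positive constants, which may change from line to line. They depend only on $\Lambda$, or in Section~\ref{sec:oblong} only on $\alpha$. Logarithms are natural.

An erasure pattern is a set $E\subseteq[n_1]\times[n_2]$. Let $\cK(E)$ be the space of codewords supported on $E$, and let $\nu(E)=\dim\cK(E)$. The pattern is \emph{ML-correctable} if $\nu(E)=0$, and it is then filled by Gaussian elimination. The union $Z=Z(E)$ of the supports of the words of $\cK(E)$ is the set of symbols that the ML decoder cannot recover. We write $I_Z$ and $J_Z$ for the sets of rows and columns that meet $Z$. A \emph{stopping set} is a set of positions whose nonempty columns have more than $a$ elements and whose nonempty rows have more than $b$ elements.

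\begin{definition}
Order the $N$ positions uniformly at random, and let $E_t$ consist of the first $t$ of them. Let $T$ be the largest $t$ for which $E_t$ is ML-correctable. The \emph{overhead} of $\cC_P$ is $\Omega=\Ex[r-T]$.
\end{definition}
Always $T\le r$. A receiver that collects symbols in random order needs $K+\Omega$ of them on average, and an MDS code of length $N$ would have $\Omega=0$.

A sub-array $I\times J$ of size $\ell_1\times\ell_2$ is \emph{proper} if $\ell_1>a$ and $\ell_2>b$. The codewords supported on a proper sub-array form a product of two MDS codes with the same $a$ and $b$. Any other sub-array supports only the zero word. When we work inside a sub-array, $E_t$ is a uniform $t$-subset of it, and we write
\[
r=a\ell_2+b\ell_1-ab,\qquad \xi=t-r,\qquad D(t)=\Ex\,\nu(E_t)-\xi,
\]
\[
u=|Z|/t,\qquad x=|I_Z|/\ell_1,\qquad y=|J_Z|/\ell_2,\qquad\text{where } Z=Z(E_t).
\]
On a proper sub-array, $r\ge\max(a\ell_2,b\ell_1)$, $0\le D(t)\le r$ and $D(\ell_1\ell_2)=0$. Removing a position from $E$ lowers $\nu(E)$ by one if that position is in $Z$, and leaves it unchanged otherwise. Hence
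\begin{equation}\label{eq:deriv}
D(t-1)-D(t)=1-\Ex u\in[0,1].
\end{equation}
It follows that, for $W\ge w>0$,
\begin{equation}\label{eq:left}
D(r)\le W+\delta\quad\Longrightarrow\quad D(t)\le W-\xi+\delta\le We^{-\xi/w}+\delta\quad\text{for all }t\le r.
\end{equation}
Finally, a hypergeometric variable $X$ obeys the exponential bounds of the binomial variable with the same mean~\cite{Hoeff}. In particular,
\begin{equation}\label{eq:mgf}
\Ex e^{\theta X}\le\exp\big((e^\theta-1)\Ex X\big)\qquad\text{for all real }\theta.
\end{equation}

\section{Stopping sets and codeword supports}\label{sec:stop}
\subsection{The dimension carried by a row or a column}
For a row or a column $v$, let $\nu_v=\nu(E)-\nu(E\setminus v)$. This is the dimension of the restriction of $\cK(E)$ to $v$.

\begin{lemma}\label{lem:key}
For every pattern $E$, the set $Z$ is a stopping set, and
\[
\sum_{\text{rows }i}\nu_i\le|Z|-b|I_Z|,\qquad \sum_{\text{columns }j}\nu_j\le|Z|-a|J_Z|.
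\]
\end{lemma}
\begin{proof}
Let $Z_j$ be the part of $Z$ in column $j$. If $Z_j$ is empty, then $\nu_j=0$. Otherwise the restriction of $\cK(E)$ to column $j$ is a nonzero subcode of $\cC_1$ supported on $Z_j$, so $1\le\nu_j\le|Z_j|-a$. Sum over $j\in J_Z$. Rows are treated in the same way.
\end{proof}

\begin{example}
Let $E$ be a proper $\ell_1\times\ell_2$ sub-array, an obvious stopping set in the terminology of~\cite{JB}. Then $Z=E$, each of its columns has $\nu_j=\ell_1-a$, and each of its rows has $\nu_i=\ell_2-b$. Both inequalities are equalities.
\end{example}

\subsection{Stopping sets in a random pattern}
The next two lemmas are stated for the whole array. They also apply to proper sub-arrays. Put $m=\min(a,b)$ and $p=t/N$.

\begin{lemma}\label{lem:large}
There is $\sigma=\sigma(\Lambda)\in(0,1)$ with the following property. Let the code be $\Lambda$-balanced, with $ab\ge2$, and let $t\le2(an_2+bn_1)$. Except with probability at most $3e^{-m}$, every nonempty stopping set in $E_t$ meets more than $\sigma n_1$ rows and more than $\sigma n_2$ columns. Such a set has at least $\sigma t/4$ elements. For fixed $a,b$, the exceptional probability tends to $0$ as $n_1\to\infty$, uniformly in $t$.
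\end{lemma}
\begin{proof}
A stopping set that meets exactly $i$ rows and $j$ columns has at least $s=\max((b+1)i,(a+1)j)$ elements. Define $\mu$ by $1/\mu=1/(a+1)+1/(b+1)$. Then $s\ge\mu(i+j)$, $\mu\ge6/5$ and $2\mu\ge m$. Let $z=\min(i/n_1,j/n_2)$. Since $p\le2(1+\Lambda)\min(a/n_1,b/n_2)$, we have $ijp/s\le2(1+\Lambda)z$.

Any $s$ given positions are all erased with probability at most $p^s$. So the expected number of $i\times j$ sub-arrays with at least $s$ erasures is at most
\[
\Big(\frac{en_1}{i}\Big)^i\Big(\frac{en_2}{j}\Big)^j\Big(\frac{e\,ijp}{s}\Big)^s
\le\Big(\frac ez\Big)^{5s/6}\big(2e(1+\Lambda)z\big)^s\le\big(C_0z^{1/6}\big)^s,
\]
where $C_0=2e^2(1+\Lambda)$. Take $\sigma=(eC_0)^{-6}$. When $z\le\sigma$ the last expression is at most $e^{-\mu(i+j)}$, and the sum of these numbers over $i,j\ge1$ is at most $3e^{-m}$. For fixed $a,b,i,j$ the expression tends to $0$ with $z$, so the last claim follows by dominated convergence. Finally, if $z>\sigma$ then $s\ge\sigma(an_2+bn_1)/2\ge\sigma t/4$.
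\end{proof}

The second lemma says that no sub-array contains much more than its share of the erasures. For $0<\eta<1$ define
\[
\Delta=\max_{I,J}\Big[(1-\eta)\,p\,(N-|I||J|)-|E_t\setminus(I\times J)|\Big].
\]
The whole array gives $\Delta\ge0$. The choice $I\times J=I_Z\times J_Z$ gives
\begin{equation}\label{eq:disc}
(1-\eta)(1-xy)\le1-u+\Delta/t.
\end{equation}

\begin{lemma}\label{lem:disc}
If $t\ge r$, then $\Ex\Delta\le\eta^{-1}(n_1+n_2)e^{-\eta^2m/4}$.
\end{lemma}
\begin{proof}
Suppose that $I\times J$ omits $f$ rows and $g$ columns, and let $X=|E_t\setminus(I\times J)|$. As $pn_2\ge b$ and $pn_1\ge a$, we have $\Ex X\ge\max(fb,ga)\ge m(f+g)/2$. By~\eqref{eq:mgf} and $e^{-\eta}\le1-\eta+\eta^2/2$,
\[
\Ex\exp\big(\eta[(1-\eta)\Ex X-X]\big)\le e^{-\eta^2\Ex X/2}\le e^{-\eta^2m(f+g)/4}.
\]
Summing over $I$ and $J$ gives $\Ex e^{\eta\Delta}\le(1+e^{-\eta^2m/4})^{n_1+n_2}$. Now apply Jensen's inequality.
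\end{proof}

\subsection{From hidden codewords to the overhead}
\begin{lemma}\label{lem:thin}
Condition on $E_t$, and suppose that each of its nonempty stopping sets has at least $\theta t$ elements, where $0<\theta\le1$. Then $\max(t-T,0)$ is stochastically dominated by the number of independent trials of success probability $\theta$ needed for $\nu(E_t)$ successes. In particular, its conditional mean is at most $\nu(E_t)/\theta$.
\end{lemma}
\begin{proof}
Reveal $E_{t-1},E_{t-2},\dots$ in turn. The set $E_{s-1}$ is obtained from $E_s$ by removing a uniform element. If $\nu(E_s)>0$, then $Z(E_s)$ is a nonempty stopping set in $E_t$. The removed element belongs to it with probability at least $\theta t/s\ge\theta$, and in that case $\nu$ drops by one.
\end{proof}

\section{The overhead of ML decoding}\label{sec:overhead}
By Lemmas~\ref{lem:large} and~\ref{lem:thin}, it is enough to bound $D(r)=\Ex\nu(E_r)$. The induction needs a bound on the whole function $D$.

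\subsection{Deleting rows and columns}
Fix a proper sub-array and integers $\lambda_1\in\{0,1\}$ and $1\le\lambda_2\le\ell_2$. Delete $\lambda_1$ rows and $\lambda_2$ columns, chosen uniformly and independently of $E_t$. Let $X$ be the number of erasures deleted with them. It is hypergeometric, with
\[
\Ex X=t\Big(\frac{\lambda_1}{\ell_1}+\frac{\lambda_2}{\ell_2}-\frac{\lambda_1\lambda_2}{\ell_1\ell_2}\Big).
\]
Put
\[
B=\lambda_1b+\lambda_2a,\qquad Y=X-B,\qquad G=\lambda_1b(x-u)+\lambda_2a(y-u).
\]
The deletion lowers $r$ by $B$ and $\xi$ by $Y$. Let $D'$ be the function $D$ of the reduced sub-array.

\begin{lemma}\label{lem:step}
For every $t\ge1$,
\[
D(t)+(\Ex Y)(1-\Ex u)+\Ex G\le\Ex D'(t-X).
\]
\end{lemma}
\begin{proof}
Fix $E=E_t$, and let $E'$ be what remains of it. For a row or column $v$, let $V_v$ be the span of the coordinate functionals of $v$ on $\cK(E)$, so that $\dim V_v=\nu_v$. Then $\nu(E)-\nu(E')$ is the dimension of the sum of the $V_v$ over all deleted $v$. If $(i,j)\in Z$, the spaces of row $i$ and column $j$ share a nonzero functional. Therefore $\nu(E)-\nu(E')$ is at most the sum of the deleted $\nu_v$, minus the number of positions of $Z$ that lie in both a deleted row and a deleted column. By Lemma~\ref{lem:key}, the average of this bound over the deleted rows and columns is at most
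\[
\lambda_1\frac{|Z|-b|I_Z|}{\ell_1}+\lambda_2\frac{|Z|-a|J_Z|}{\ell_2}-\frac{\lambda_1\lambda_2|Z|}{\ell_1\ell_2}=u\,\Ex Y-G.
\]
Now average over $E$. Given the reduced sub-array and $X$, the set $E'$ is a uniform subset of size $t-X$. So $\Ex\nu(E')=\Ex D'(t-X)+\xi-\Ex Y$, while $\Ex\nu(E)=D(t)+\xi$. The lemma follows.
\end{proof}

The term $G$ is the gain. When it is proportional to $1-u$, the lemma propagates an exponential bound on $D$.

\begin{lemma}\label{lem:comp}
Let $U\ge\max(1,h)$ with $h>0$, and let $w=10U^2/h$ and $W'\ge w$. Let $r<t_1\le\ell_1\ell_2$. Assume that:
\begin{enumerate}
\item every reduced sub-array satisfies $D'(t')\le W'e^{-\xi'/w}+\delta'$ for all $t'$, where $\xi'$ is $t'$ minus its redundancy;
\item for $r<t\le t_1$ we have $B\le U$, $\Ex X\le U$, $\Ex Y+h\ge1$ and $\Ex G\ge h(1-\Ex u)-\beta$.
\end{enumerate}
Put $W=\max\{w,(1-h/(4w))W'\}$. Then
\begin{equation}\label{eq:end}
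D(t_1)\le2We^{-(t_1-r)/w}+\delta'+\beta.
\end{equation}
Moreover, for every $\delta\ge\max\{\delta'+\beta,D(t_1)\}$ and every $t$, we have $D(t)\le We^{-\xi/w}+\delta$.
\end{lemma}
\begin{proof}
Let $r<t\le t_1$ and $A=\Ex Y+h$. Then $1\le A\le2U\le w$. Put $z=\Ex Y/w+U/w^2$, so that $|z|\le2U/w\le1$. Using~\eqref{eq:mgf} and $e^s\le1+s+s^2$ for $|s|\le1$, we get
\[
\Ex e^{Y/w}\le e^z\le1+\frac{\Ex Y}{w}+\frac{5U^2}{w^2}=1+\frac{A-h/2}{w}\le\Big(1-\frac h{4w}\Big)\Big(1+\frac Aw\Big).
\]
Lemma~\ref{lem:step}, the two assumptions and~\eqref{eq:deriv} now give
\begin{equation}\label{eq:rec}
D(t)+A\big(D(t-1)-D(t)\big)\le W\Big(1+\frac Aw\Big)e^{-\xi/w}+\delta'+\beta.
\end{equation}
Since $D$ is nonincreasing, the case $t=t_1$ proves~\eqref{eq:end}.

For $t\ge t_1$ we have $D(t)\le D(t_1)\le\delta$. Suppose that $D(t)\le We^{-\xi/w}+\delta$ for some $t$ with $r<t\le t_1$. Add $(A-1)$ times this inequality to~\eqref{eq:rec} and divide by $A$. This gives
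\[
D(t-1)\le W\Big(1+\frac1w\Big)e^{-\xi/w}+\delta\le We^{-(\xi-1)/w}+\delta.
\]
By downward induction the bound holds for all $t\ge r$. It extends to $t<r$ by~\eqref{eq:left}.
\end{proof}

\subsection{Balanced components}
We delete one row and about $\gamma$ columns at each step. Both directions are needed: deleting columns gains nothing from a column that is recovered entirely, but deleting rows does.

\begin{proposition}\label{prop:profile}
For a $\Lambda$-balanced product of MDS codes and every $t$,
\[
D(t)\le we^{-\xi/w}+Cn_2e^{-ca},
\]
where $w$ equals $b$ times a constant that depends only on $\Lambda$.
\end{proposition}
\begin{proof}
Let $\sigma=\sigma(2\Lambda)$ be the constant of Lemma~\ref{lem:large}, and set
\[
h=\frac{\sigma b}{4\Lambda},\qquad U=18\Lambda b,\qquad w=\frac{10U^2}{h},\qquad \eta=\frac{\sigma}{12\Lambda^2}.
\]
If $a$ is bounded in terms of $\Lambda$, the claim follows from $D(t)\le r\le(1+\Lambda)an_2$. We may thus assume that $a\ge2$ and that $h\ge2\gamma+1$; the latter holds for large $a$ because $b\ge\gamma a/\Lambda$.

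We show by induction on $\ell=0,1,\dots,n_1$ that every sub-array of size $\ell_1\times\ell_2=\ell\times\lceil\gamma\ell\rceil$ satisfies
\begin{equation}\label{eq:ind}
D(t)\le we^{-\xi/w}+\ell\,\delta_0\quad\text{for all }t,\qquad\text{where }\delta_0=Cbe^{-ca}.
\end{equation}
This suffices, since $n_1b\le\Lambda n_2a$ and the factor $a$ is absorbed by decreasing $c$. If the sub-array is not proper, then $D(t)=-\xi\le we^{-\xi/w}$. So let it be proper. It is $2\Lambda$-balanced, because $\gamma\le\ell_2/\ell_1\le2\gamma$.

We apply Lemma~\ref{lem:comp} with $W'=w$, $\delta'=(\ell-1)\delta_0$, $t_1=\min(2r,\ell_1\ell_2)$, $\lambda_1=1$ and $\lambda_2=\lceil\gamma\ell\rceil-\lceil\gamma(\ell-1)\rceil$. Its first assumption is the induction hypothesis. Let $r<t\le t_1$. From $\gamma/2\le\lambda_2\le2\gamma$ we obtain
\[
\frac b{2\Lambda}\le\lambda_2a\le2\Lambda b,\qquad B\le3\Lambda b,\qquad \Ex X\le\frac{3t}{\ell_1}\le U.
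\]
The last bound uses $r\le3\Lambda b\ell_1$. Since $t/\ell_1\ge b$ and $t/\ell_2\ge a$, we also have $\Ex Y\ge-\lambda_2\ge1-h$.

It remains to bound $G$. As $t>r$, the stopping set $Z$ is nonempty. By Lemma~\ref{lem:large}, $x,y\ge\sigma$ except with probability $3e^{-m}$. In that case, using $(1-x)+(1-y)\ge1-xy$,
\begin{align*}
b(1-x)+\lambda_2a(1-y)&=B(1-xy)-bx(1-y)-\lambda_2ay(1-x)\\
&\le(B-2h)(1-xy)\\
&\le(B-h)(1-\eta)(1-xy)\\
&\le(B-h)(1-u+\Delta/t).
\end{align*}
The third line uses $\eta B\le h$, and the fourth is~\eqref{eq:disc}. The left side equals $B(1-u)-G$, so $G\ge h(1-u)-B\Delta/t$. In the exceptional case, $G\ge-B\ge h(1-u)-2B$. Thus the second assumption holds with a value of $\beta$ that bounds $B\,\Ex\Delta/t+6Be^{-m}$. By Lemma~\ref{lem:disc} and $t\ge a\ell_2$, we may take $\beta=Cbe^{-ca}$.

If $t_1=\ell_1\ell_2$, then $D(t_1)=0$. Otherwise $t_1-r=r>ab$, and~\eqref{eq:end} gives $D(t_1)\le2we^{-ab/w}+\delta'+\beta$. So Lemma~\ref{lem:comp} proves~\eqref{eq:ind} with $\delta_0=\beta+2we^{-ab/w}$, which has the required form and does not depend on $\ell$.
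\end{proof}

\begin{theorem}\label{th:main}
For every $\Lambda\ge1$ there are $C,c>0$ such that every $\Lambda$-balanced product of two MDS codes, over any field, has overhead
\[
\Omega\le C\big(b+n_2e^{-ca}\big).
\]
In particular, an $n\times n$ product of two MDS codes of minimum distance $d$ has $\Omega\le C(d+ne^{-cd})$, with absolute constants.
\end{theorem}
\begin{proof}
If $a=b=1$, then $\Omega\le r\le2n_2$. Otherwise Lemmas~\ref{lem:large} and~\ref{lem:thin}, with $t=r$, give $\Omega\le(4/\sigma)D(r)+3re^{-m}$. Now use Proposition~\ref{prop:profile}, together with $r\le(1+\Lambda)an_2$ and $m\ge a/\Lambda$.
\end{proof}

\subsection{Oblong arrays}\label{sec:oblong}
At fixed rates, Theorem~\ref{th:main} bounds the overhead by the longer side of the array. We now replace it by the shorter side. Proposition~\ref{prop:profile} implies that few columns are recovered entirely, and this lets us repeat the induction with column deletions only.

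\begin{theorem}\label{th:oblong}
For every $\alpha>0$ there is $C$ such that every product of two MDS codes with both rates in $[\alpha,1-\alpha]$ has overhead
\[
\Omega\le C\Big(n_1+\frac{n_2}{n_1}\log^2N\Big).
\]
\end{theorem}
\begin{proof}
Theorem~\ref{th:main} gives $\Omega\le Cn_2=C\gamma n_1$. We may therefore assume that $\gamma\ge2$ and $n_1\ge C_2\log N$, where the large constant $C_2$ is chosen after all the others.

We use sub-arrays of size $n_1\times\ell$ with $\ell\ge(1-\alpha/2)n_2$. They are proper and $(1/\alpha)$-balanced, and their redundancy is $r_\ell=a\ell+bk_1$. By Proposition~\ref{prop:profile} there is a constant $C_1$ such that all of them satisfy
\begin{equation}\label{eq:apriori}
D(r_\ell)\le C_1n_2,\qquad D(r_\ell+\xi_1)\le1,\qquad\text{where }\xi_1=\lceil C_1n_2\log N\rceil.
\end{equation}
Here $r_\ell+\xi_1\le n_1\ell$ when $C_2$ is large. Every nonempty stopping set has more than $ab\ge\alpha^2N$ elements, so Lemma~\ref{lem:thin} always applies with $\theta=\alpha^2$.

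\emph{Step 1: a tail bound.} Replacing one element of a pattern changes $\nu$ by at most one. Azuma's inequality, applied to the successive elements of $E_{r_\ell}$, gives $\Pr[\nu(E_{r_\ell})\ge C_1n_2+z]\le e^{-z^2/(2N)}$. Let $s$ be an integer with $4C_1n_2/\alpha^2\le s\le r_\ell$, and take $z=\alpha^2s/4$. In $s$ trials of success probability $\alpha^2$, fewer than $\alpha^2s/2$ successes occur with probability at most $e^{-\alpha^2s/8}$. By Lemma~\ref{lem:thin},
\begin{equation}\label{eq:tail}
\Pr[\nu(E_{r_\ell-s})>0]\le2\exp\big(-\alpha^4s^2/(32N)\big).
\end{equation}

\emph{Step 2: few columns miss $Z$.} Let $f=\lceil C_3\gamma\log N\rceil$ and $s=\lfloor\alpha^2fn_1/4\rfloor$. Choose $C_3$ so large that $s\ge\max(\xi_1,4C_1n_2/\alpha^2)$ and the right side of~\eqref{eq:tail} is at most $2N^{-2f}$. This is possible because $s^2/N$ has order $f^2/\gamma$. For large $C_2$ we have $f\le\alpha n_2/4$, and $s$ is smaller than all the redundancies $r_\ell$.

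Let $\ell\ge(1-\alpha/4)n_2$ and $r_\ell<t\le r_\ell+\xi_1$. Fix a set $F$ of $f$ columns. The expected number of erasures in $F$ is $ft/\ell\ge f(a+\alpha^2n_1)$. By Hoeffding's inequality, their number is at least $f(a+\alpha^2n_1/2)$ except with probability $e^{-\alpha^4fn_1/2}\le N^{-2f}$. When it is, the erasures outside $F$ number at most
\[
r_\ell+\xi_1-fa-2s\le r_{\ell-f}-s.
\]
Given their number, they form a uniform subset of the remaining sub-array. By~\eqref{eq:tail}, they fail to be ML-correctable with probability at most $2N^{-2f}$.

Since $t>r_\ell$, the set $Z$ is nonempty. If it misses $F$, then the erasures outside $F$ are not ML-correctable. A union bound over at most $N^f$ sets $F$ shows that $Z$ misses $f$ or more columns with probability at most $3/N$. Hence
\begin{equation}\label{eq:cols}
a\,\Ex(1-y)\le a\,(f/\ell+3/N)\le C\log N=:\beta.
\end{equation}

\emph{Step 3: induction on the columns.} Take $\lambda_1=0$, $\lambda_2=1$, $h=a$, $U=n_1$ and $t_1=r_\ell+\xi_1$ in Lemma~\ref{lem:comp}. Then $w=10n_1^2/a$ lies between $10n_1$ and $10n_1/\alpha$. We have $B=a$, $\Ex X=t/\ell\le n_1$, $\Ex Y\ge0$ and $G=a(1-u)-a(1-y)$. By~\eqref{eq:cols}, the second assumption of the lemma holds. The first is supplied by induction, as follows.

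Put $W_0=\max\{w,C_1n_2e^{\xi_1/w}\}$ and $H=\lceil40\alpha^{-2}\log(W_0/w)\rceil$. Then $H\le C\gamma\log N$, which is at most $\alpha n_2/4$ for large $C_2$. By~\eqref{eq:apriori}, the monotonicity of $D$ and~\eqref{eq:left}, every sub-array with $\ell=n_2-H$ satisfies $D(t)\le W_0e^{-\xi/w}+1$ for all $t$.

Now increase $\ell$ one unit at a time, and recall that $D(t_1)\le1$. Each application of Lemma~\ref{lem:comp} adds $\beta$ to the constant term. It also multiplies the coefficient of the exponential by $1-a/(4w)\le1-\alpha^2/40$, until that coefficient reaches $w$. After $H$ steps the whole array satisfies
\[
D(r)\le w+1+H\beta\le C(n_1+\gamma\log^2N).
\]
Lemma~\ref{lem:thin} gives $\Omega\le D(r)/\alpha^2$, which completes the proof.
\end{proof}

\section{Components of fixed minimum distance}\label{sec:fixed}
When $a$ and $b$ are fixed, the redundancy has order $n_2$, and so does the term $n_2e^{-ca}$ in Theorem~\ref{th:main}. Lemma~\ref{lem:key} then identifies the threshold exactly. Define
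\[
\kappa(E)=\max_{I,J}\big(|E\cap(I\times J)|-a|J|-b|I|\big)\ge0.
\]
The codewords supported on $E\cap(I\times J)$ are the solutions of $a|J|+b|I|$ linear equations. Hence $\nu(E)\ge\kappa(E)$.

The quantity $\kappa$ does not depend on the components. Join each erased symbol to the $a$ parity checks of its column and the $b$ parity checks of its row. By Hall's theorem, a maximum matching of this Tanner graph has size $|E|-\kappa(E)$. We use two published results on such matchings. Write $\pi_j(\zeta)$ for the probability that a Poisson variable of mean $\zeta$ is at least $j$.
\begin{itemize}
\item If finite graphs converge in the local weak sense, then the size of a maximum matching divided by the number of vertices converges. The limit depends only on the local limit~\cite[Theorem~1]{BLS}.
\item Let $a\ge2$. In a uniform random graph of average degree $\tau$, assign as many edges as possible to one of their endpoints, with at most $a$ edges per vertex. The fraction of unassigned edges converges to zero for $\tau<\tau_a$ and to a positive limit for $\tau>\tau_a$. Here
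\begin{equation}\label{eq:tau}
\tau_a=\zeta/\pi_a(\zeta),\qquad\text{where }\zeta>0\text{ is the unique solution of }\zeta\pi_a(\zeta)=2a\,\pi_{a+1}(\zeta).
\end{equation}
See~\cite[Theorems~1 and~2]{Lel}. The threshold was found in~\cite{CSW,FR}.
\end{itemize}

\begin{theorem}\label{th:fixed}
Fix $a,b$ with $ab\ge2$. Consider any sequence of products of MDS codes with these redundancies, where $n_1\to\infty$ and $n_2/n_1\to\gamma\in[1,\infty)$. Let $E$ contain each position independently with probability $\epsilon=\tau/n_1$, for a fixed $\tau>0$.
\begin{enumerate}
\item Both $\nu(E)/n_1$ and $\kappa(E)/n_1$ converge in probability to a number $\kappa_\infty(\tau)$ that depends only on $a,b,\gamma,\tau$.
\item Let $\tau^*=\sup\{\tau\ge0:\kappa_\infty(\tau)=0\}$, with $\kappa_\infty(0)=0$. The probability that $E$ is ML-correctable tends to $1$ for $\tau<\tau^*$ and to $0$ for $\tau>\tau^*$.
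\item If $a=b$ and $\gamma=1$, then $\tau^*=\tau_a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Keep each row and each column independently with probability $s$. Erase each position of the resulting sub-array independently with probability $p$. Let $\Phi(s,p)$ be the expected value of $\nu$. Differentiating the product measure gives
\[
s\,\partial_s\Phi=\Ex\sum_v\nu_v,\qquad p\,\partial_p\Phi=\Ex|Z|,
\]
where $v$ runs over rows and columns. For $\epsilon\le s\le1$, let $E^{(s)}$ be the pattern with $p=\epsilon/s$. By Lemma~\ref{lem:key},
\[
s\frac{d}{ds}\Phi(s,\epsilon/s)=\Ex\Big[\sum_v\nu_v-|Z|\Big]\le\Ex\big[|Z|-a|J_Z|-b|I_Z|\big]\le\Ex\kappa(E^{(s)}).
\]
Since $\Phi(\epsilon,1)\le\epsilon^2N=O(1)$, integration yields
\begin{equation}\label{eq:flow}
\frac{\Ex\nu(E)}{n_1}\le o(1)+\int_\epsilon^1\frac{\Ex\kappa(E^{(s)})}{sn_1}\,ds.
\end{equation}

For fixed $s$, view $E^{(s)}$ as a bipartite graph on the kept rows and columns. It converges locally, in probability, to the two-type Poisson tree with mean degree $\tau$ at columns and $\gamma\tau$ at rows. This tree does not depend on $s$. The Tanner graph converges locally as well, and its number of vertices divided by $sn_1$ tends to $\gamma\tau+a\gamma+b$. We apply the first quoted result along almost surely convergent subsequences. It shows that $\kappa(E^{(s)})/(sn_1)$ converges in probability to a limit $\kappa_\infty(\tau)$ independent of $s$.

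The means converge too, because $\kappa(E^{(s)})\le|E^{(s)}|$ and $|E^{(s)}|/n_1$ has bounded second moment. The integrand in~\eqref{eq:flow} is at most $\tau n_2/n_1$. By dominated convergence, $\Ex\nu(E)\le\Ex\kappa(E)+o(n_1)$. Together with $\nu\ge\kappa$, this proves the first claim.

The function $\kappa_\infty$ is nondecreasing. For $\tau>\tau^*$, the first claim shows that $\nu(E)>0$ with probability tending to one. Now let $\tau<\tau'<\tau^*$. Since $\kappa(E)\ge|E|-an_2-bn_1$, we have $\tau^*\le a+b/\gamma$. Realize the patterns for $\tau$ and $\tau'$ as $E_t\subseteq E_{t'}$, where the binomial sizes $t\le t'$ are independent of the random order. With probability tending to one,
\[
t'\le2(an_2+bn_1),\qquad t'-t\ge(\tau'-\tau)n_2/2,\qquad \nu(E_{t'})=o(n_1).
\]
Lemmas~\ref{lem:large} and~\ref{lem:thin} and Markov's inequality then give $t'-T\le o(n_1)$ with probability tending to one. So $T\ge t$, which proves the second claim.

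If $a=b$ and $\gamma=1$, the local limit is that of a uniform random graph of average degree $\tau$ with $a$ checks at each vertex. Matchings in the corresponding Tanner graph are the assignments in the second quoted result. The two quoted results give $\tau^*=\tau_a$.
\end{proof}

For square arrays with $d_1=d_2=d$, the iterative decoder stops at the $d$-core. Its threshold is $\min_{\zeta>0}\zeta/\pi_{d-1}(\zeta)$~\cite{PSW,JH}. Table~\ref{tab:thr} compares the two decoders. They are close for $d=3$, in agreement with the simulations of~\cite{JB}, and they separate as $d$ grows. The last row exceeds the ML threshold, so the overhead of these codes is linear in $n$. The second term in Theorem~\ref{th:main} therefore cannot be dropped.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Component distance $d$ & 3 & 4 & 5 & 6\\ \hline\hline
Iterative decoding & 3.351 & 5.149 & 6.799 & 8.365\\ \hline
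ML decoding, from~\eqref{eq:tau} & 3.588 & 5.755 & 7.843 & 9.896\\ \hline
Capacity, $2(d-1)$ & 4 & 6 & 8 & 10\\ \hline
\end{tabular}
\caption{Thresholds for $n\epsilon$, the mean number of erasures per row, as $n\to\infty$.}\label{tab:thr}
\end{table}

\section{Code performance on erasure channels}\label{sec:perf}
\subsection{Block erasures}
Let $M$ divide $N$, and color the positions with $M$ colors, each used $N/M$ times. The coloring has \emph{ML diversity at least $L$} if the union of any $L-1$ color classes is ML-correctable. This requires $(L-1)N/M\le r$, which is the block-erasure Singleton bound. The colorings of~\cite{JB} reach $L=2$ under iterative decoding. Under ML decoding, every order is reached with almost no loss of rate.

\begin{corollary}\label{cor:block}
If $(L-1)N/M\le r-2^{M+1}\Omega$, then at least half of all colorings have ML diversity at least $L$.
\end{corollary}
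\begin{proof}
In a uniform coloring, the union of $L-1$ given classes is distributed as $E_t$ with $t=(L-1)N/M$. By Markov's inequality, $\Pr[T<t]\le2^{-M-1}$. There are at most $2^M$ such unions.
\end{proof}

For a square array at fixed rates and fixed $M$, Theorem~\ref{th:main} shows that the loss of rate is $O(1/n)$.

\subsection{Independent erasures}
Let symbols be erased independently with probability $\epsilon$, and let $N_\epsilon$ be the number of erasures. Denote by $P^{ML}_{ew}(\epsilon)$ the probability that the pattern is not ML-correctable. The same probability is at least
\[
P^{MDS}_{ew}(\epsilon)=\Pr[N_\epsilon>N-K]
\]
for every $[N,K]$ linear code, with equality for an MDS code.

\begin{corollary}\label{cor:curve}
For all $\epsilon\in[0,1]$,
\[
0\le P^{ML}_{ew}(\epsilon)-P^{MDS}_{ew}(\epsilon)\le3\Omega/\sqrt{rR}.
\]
\end{corollary}
\begin{proof}
Take $N_\epsilon$ independent of the random order. The difference is $\sum_{t\le r}\Pr[N_\epsilon=t]\Pr[T<t]$. The terms with $t<r/2$ contribute at most $\Pr[T<r/2]\le2\Omega/r$. For $r/2\le t\le r$, Stirling's formula gives
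\[
\Pr[N_\epsilon=t]\le\sqrt{\frac{N}{2\pi t(N-t)}}\le\frac1{\sqrt{rR}}.
\]
Finally, $\sum_{t\le r}\Pr[T<t]=\Omega$.
\end{proof}

\begin{corollary}\label{cor:scaling}
Fix $\alpha,\eta>0$ and $P\in(0,1)$, and consider a sequence of products of MDS codes with $N\to\infty$.
\begin{enumerate}
\item Suppose that both component rates lie in $[\alpha,1-\alpha]$ and that $n_2\le n_1^{3-\eta}$. There is $C'=C'(\alpha,\eta,P)$ such that $P^{ML}_{ew}(\epsilon)\le P$ whenever $\epsilon\le1-R-C'/\sqrt N$.
\item If moreover $n_2/n_1\to\infty$, then $\sup_\epsilon|P^{ML}_{ew}(\epsilon)-P^{MDS}_{ew}(\epsilon)|\to0$. The erasure probability at which $P^{ML}_{ew}=P$ satisfies
\[
R=1-\epsilon-\sqrt{\frac{\epsilon(1-\epsilon)}N}\,Q^{-1}(P)+o(N^{-1/2}),
\]
where $Q$ is the Gaussian tail function.
\item For an $n\times n$ product of codes of minimum distance $d$, with $C\log n\le d\le n/2$ and $C$ a large absolute constant, the same supremum is $O(\sqrt{d/n})$.
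\end{enumerate}
\end{corollary}
\begin{proof}
Under the first hypothesis, Theorem~\ref{th:oblong} gives $\Omega=O(\sqrt N)$. We have
\[
P^{ML}_{ew}\le\Pr[N_\epsilon>r-2\Omega/P]+\Pr[r-T>2\Omega/P].
\]
The second term is at most $P/2$ by Markov's inequality. So is the first, by Chebyshev's inequality, when $C'$ is large.

Under the second hypothesis, Theorem~\ref{th:oblong} gives $\Omega=o(\sqrt N)$, while $rR$ has order $N$. Corollary~\ref{cor:curve} and the central limit theorem for $N_\epsilon$ give the claim. In the third case, Theorem~\ref{th:main} gives $\Omega=O(d)$, and $rR\ge n(d-1)/4$.
\end{proof}

The expansion in the second item is the optimal one for the erasure channel~\cite{PPV}. Row-column decoding is far from it. At fixed component rates $R_1,R_2$ and fixed $\epsilon>1-\min(R_1,R_2)$, every row and every column has more erasures than parity checks with high probability, provided $n_1\gg\log n_2$. The iterative decoder then cannot start, whereas ML decoding succeeds up to $1-R_1R_2$. For equal components of rate close to one, the ratio of these two values is close to two.

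\section{Conclusions}
On random erasures, a product of two MDS codes loses very little against a single MDS code of the full length. For an $n\times n$ array with component distance $d\ge C\log n$, the loss is $O(d)$ symbols out of a redundancy of order $nd$. This gives the optimal order of the gap to capacity at fixed rates. The optimal dispersion holds for oblong arrays at fixed rates and for square arrays at high rate. For fixed distances, the threshold is determined by counting parity checks. The constants in our proofs are large, so the bounds are asymptotic and give no numerical information on short codes.

Two problems remain open.
\begin{itemize}
\item \emph{Square arrays at fixed rates.} Here the bound $\Omega=O(n)$ has the same order as the fluctuation of the number of erasures. We obtain the optimal exponent, but not the optimal constant. Is $\Omega=o(n)$, or even bounded, for every pair of MDS components?
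\item \emph{Decoding complexity.} Our results use Gaussian elimination on the whole pattern. Can the same performance be reached in nearly linear time when the components are Reed--Solomon codes?
\end{itemize}

\end{document}
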